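# Memory and the reversal of entropy production in driven systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** When some degrees of freedom are hidden, the entropy production $\Sigma$ of a system coupled to a heat bath stays non-negative, but it can decrease. We prove that $\Sigma(t)\ge(1-\delta)\Sigma(s)$ for $s<t$ and every driving protocol. Here $\delta\in[0,1]$ measures how strongly the observed future depends on the observed past once the present is known. The bound holds for coarse-grained master equations and for classical Hamiltonian dynamics, and it is optimal for every value of $\delta$. A negative entropy production rate therefore implies a violation of the Markov property, with or without driving. We also prove a converse. In finite classical and quantum models with detailed balance, the rate is non-negative for all protocols if and only if the reduced dynamics is closed. The largest fraction of $\Sigma$ that weak driving can undo is exactly the squared canonical correlation between past and future. The quantum statements require a particular free energy, which we show to be the only possible choice.

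## I. Introduction

Consider a driven system in contact with one heat bath, and measure energies in units of $k_BT$. Its entropy production is $\Sigma=W-\Delta F$, where $W$ is the work and $F$ the nonequilibrium free energy. For Markovian dynamics with local detailed balance, $\Sigma(t)\ge\Sigma(s)$ whenever $t>s$. If slow degrees of freedom are hidden, and start in equilibrium conditioned on the observed ones, only $\Sigma(t)\ge0$ survives [1–3]. Energy handed to the environment can then be recovered, as experiments on viscoelastic baths show [4].

Strasberg and Esposito [5] asked what a negative rate $\dot\Sigma$ says about memory. For undriven classical systems they showed that it excludes 1-Markovianity, that is, positivity of the intermediate propagators. For driven systems they obtained an alternative: either 1-Markovianity fails, or the equilibrium state is not an instantaneous fixed point of the reduced dynamics. They could exclude the second possibility only by assumptions on the hidden dynamics. For quantum systems they found no link.

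Later work has approached the question from several sides. For generalized Langevin equations, Dechant and Kanazawa [6] bound $\dot\Sigma$ by flows of heat and information to auxiliary variables. Funo, Vu and Saito [7] bound from below the part of $\Sigma$ stored in such variables. For qubit models, Théret, Sugny and Latune [8] relate divisibility to an entropy production defined through the fixed point of the reduced dynamics. Other strong-coupling quantum frameworks are developed in Ref. [9], and Ref. [10] bounds the advantage that memory offers in work extraction from quantum processes. To our knowledge, none of these works limits the fraction of $\Sigma$ that can be undone, or gives a general converse for driven systems.

The first main result of this paper is the inequality

$$\Sigma(t)\ge(1-\delta)\,\Sigma(s),\qquad s<t. \tag{1}$$

The coefficient $\delta$ is a property of the observed trajectories alone. At $\delta=0$, Eq. (1) is the Markovian second law, and at $\delta=1$ it is the second law of Ref. [1]. It removes the alternative left in Ref. [5] and makes the link to memory quantitative.

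The second main result is a converse: in finite models with detailed balance, every failure of the reduced dynamics to close produces a negative rate under some weak protocol. This equivalence also holds for quantum systems.

*How to read this paper.—* Section II contains the general theorems, with one calculation deferred to Appendix A. Sections III, IV and V apply them to master equations, classical Hamiltonian dynamics and quantum systems. Section VI gives two examples, the first of which proves optimality. We abbreviate entropy production as EP and master equation as ME, and write $D$ for the relative entropy.

## II. Mathematical preliminaries

### A. Memory and entropy production

Let $\alpha_u$ be an observed stochastic process with law $P$, and fix $0<s<t$. All spaces are standard Borel. We assume integrable random variables $\sigma_s,\sigma_t$, with means $\Sigma(s),\Sigma(t)$, that have two properties.

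- **(P1)** $\sigma_s$ is a function of the observed trajectory on $[0,s]$, and $\sigma_{s,t}\equiv\sigma_t-\sigma_s$ is a function of the observed trajectory on $[s,t]$.
- **(P2)** $\langle e^{-\sigma_s}\,|\,\alpha_s\rangle=1$ and $\langle e^{-\sigma_t}\rangle=1$.

Sections III and IV verify both for the physical EP.

A *past record* $Y$ is any function of the trajectory on $[0,s]$ that determines $\alpha_s$ and $\sigma_s$. A *future record* $Z$ is any function of the trajectory on $[s,t]$ that determines $\alpha_s$ and $\sigma_{s,t}$. Whole trajectories always qualify. For a protocol consisting of finitely many steps, finitely many snapshots suffice.

**Definition II.1 (Memory coefficient).** Let $N(\cdot|y)$ be the law of $Z$ given $Y=y$. Then

$$\delta\equiv\sup_{y,y'}\ \sup_B\,|N(B|y)-N(B|y')|,$$

where $B$ runs over events and $y,y'$ over past records with the same present $\alpha_s$. A null set of records may be discarded.

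Thus $\delta=0$ means that $Y$ and $Z$ are independent given $\alpha_s$, which holds for every Markov process. We need the following known contraction inequality [11].

**Lemma II.1.** *If a Markov kernel $N$ satisfies $|N(B|y)-N(B|y')|\le\delta$ for all $B,y,y'$, then $D[Np\|Nq]\le\delta\,D[p\|q]$ for all probability measures $p,q$.*

**Theorem II.1.** *Assume (P1) and (P2). Let $Q\equiv e^{-\sigma_s}P$, and let $P_Z,Q_Z$ be the laws of $Z$ under $P$ and $Q$. Then*

$$\Sigma(s)-\Sigma(t)\ \le\ D[P_Z\|Q_Z]\ \le\ \delta\,\Sigma(s). \tag{2}$$

*Proof.* By (P2), $Q$ is a probability measure under which $\alpha_s$ has the same law as under $P$.

Put $\ell=dQ_Z/dP_Z=\langle e^{-\sigma_s}|Z\rangle$. Since $\sigma_{s,t}$ is a function of $Z$,

$$\langle \ell\, e^{-\sigma_{s,t}}\rangle=\langle e^{-\sigma_t}\rangle=1 .$$

Jensen's inequality gives $-\langle\sigma_{s,t}\rangle\le-\langle\ln\ell\rangle=D[P_Z\|Q_Z]$. This is the first bound.

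The density $e^{-\sigma_s}$ is a function of $Y$, so $Z$ has the same conditional law $N$ under both measures. Hence $P_{Z|\alpha}=NP_{Y|\alpha}$ and $Q_{Z|\alpha}=NQ_{Y|\alpha}$ for almost every value $\alpha$ of $\alpha_s$. Lemma II.1 yields

$$D[P_{Z|\alpha}\|Q_{Z|\alpha}]\le\delta\,D[P_{Y|\alpha}\|Q_{Y|\alpha}].$$

Average over $\alpha$. Both records determine $\alpha_s$, and its law is common to $P$ and $Q$. The chain rule therefore gives $D[P_Z\|Q_Z]\le\delta D[P_Y\|Q_Y]$. Finally, $D[P_Y\|Q_Y]=\langle\sigma_s\rangle=\Sigma(s)$. ∎

In the applications, $Q_Z$ is the future that would follow if the hidden variables were reset to conditional equilibrium at time $s$. The proof rests on the fact that this reset can be imitated by reweighting the *observed* past. A process without memory cannot notice the reweighting.

### B. Finite models and the converse

We now treat classical and quantum models together. The global state $\rho$ is a finite density matrix, and in classical models all operators are diagonal. Let $\mathcal O$ be the real space of observed quantities. It consists either of the functions of a mesostate, or of the Hermitian operators $a\otimes1_B$ on a system and its environment $B$. The reduced state $r$ is the mesostate distribution or $\mathrm{tr}_B\rho$, respectively.

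The Hamiltonian is $H_0+h$ with $h\in\mathcal O$. Its Gibbs state is $\pi_h$ and its equilibrium free energy is $F_{\rm eq}(h)$. The control $h_u$ moves in an open subset of $\mathcal O$, and is piecewise continuously differentiable with finitely many jumps. The state obeys $\dot\rho=L_h\rho$. Here $L_h$ is a rate matrix or a Lindblad generator, possibly purely Hamiltonian. It is continuous in $h$ and satisfies $L_h\pi_h=0$. The work is $W=\int\mathrm{tr}\,r\,dh$.

*Free energy.—* The next construction is standard. It gives the maximum-entropy state of projection operator theory [12] and the free energy of density functional theory [13]. In Ref. [14] the same constrained minimum determines the work that is guaranteed to be extractable from a subsystem. We write $\mathrm{osc}(a)$ for the difference between the largest and smallest eigenvalues of $a$.

**Lemma II.2.** *For every $r>0$ there is a $K=K[r]\in\mathcal O$, unique up to a constant and smooth in $r$, such that $\omega[r]\equiv\pi_K$ has reduced state $r$. It attains the maximum in*

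$$F(r,h)\equiv\max_{K'\in\mathcal O}\big[F_{\rm eq}(K')+\mathrm{tr}\,r(h-K')\big]. \tag{3}$$

*For every $\rho$ with reduced state $r$,*

$$\mathrm{tr}\,\rho(H_0+h+\ln\rho)=F(r,h)+D[\rho\|\omega[r]]. \tag{4}$$

*Proof.* The bracket in Eq. (3) is unchanged when a constant is added to $K'$. On traceless $K'$ its Hessian is minus the Kubo–Mori covariance, so it is strictly concave. It is at most $\mathrm{tr}\,rh+\|H_0\|-r_{\min}\mathrm{osc}(K')$, where $r_{\min}>0$ is the smallest eigenvalue of $r$. Hence it has a unique traceless maximizer $K$. Stationarity says that $\pi_K$ has reduced state $r$, and the inverse function theorem gives smoothness. Equation (4) follows from $\ln\pi_K=F_{\rm eq}(K)-H_0-K$. ∎

Taking $\rho=\omega[r]$ gives $F(r,h)=F_{\rm eq}(h)+D[\omega[r]\|\pi_h]$.

We call the initial states $\omega[r]$, $r>0$, *admissible*. They remain positive definite under the evolution, because the propagator without jumps is invertible. With $\Sigma=W-\Delta F$, Eq. (4) gives

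$$\Sigma(t)=\Sigma_{\rm glob}(t)+D[\rho(t)\|\omega[r(t)]]\ge0, \tag{5}$$

where the global EP $\Sigma_{\rm glob}$ is non-decreasing by Spohn's inequality [15]. Equation (3) shows that $\Sigma$ is continuous at jumps of $h$, and that otherwise

$$\dot\Sigma=\mathrm{tr}\,\dot r\,(K[r]-h)=-\partial_t\big|_h\,D[\omega[r(t)]\|\pi_h]. \tag{6}$$

*Past–future correlations.—* Fix $h$ and put $Ja=\int_0^1\pi_h^{z}\,a\,\pi_h^{1-z}\,dz$. On Hermitian operators with zero mean in $\pi_h$, we use the Kubo–Mori product $(a,b)=\mathrm{tr}\,a\,Jb$. The operator $A=J^{-1}L_hJ$ has as its adjoint the Heisenberg generator, $A^*=L_h^\dagger$. Let $\Pi$ be the orthogonal projector onto the zero-mean part $\mathcal O_0$ of $\mathcal O$. The equilibrium correlation matrix on $\mathcal O_0$ is

$$C(\tau)=\Pi e^{\tau A}\Pi .$$

For each time $u$, take a copy $\mathcal O_0[u]$ of $\mathcal O_0$ with elements $a[u]$. Define a symmetric bilinear form by

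$$(a[u'],b[u])=(a,C(u'-u)b),\qquad u'\ge u.$$

Classically this is the equilibrium covariance. Appendix A shows that it is always positive semidefinite, so it defines a Hilbert space.

**Definition II.2 (Canonical correlation).** Let $\mathcal V_-$ and $\mathcal V_+$ be the closed spans of $\mathcal O_0[u]$ over $u\in[0,s]$ and $u\in[s,t]$, and let $\mathcal V_0=\mathcal O_0[s]$. Then $\kappa(s,t)$ is the norm of the orthogonal projection from $\mathcal V_-\ominus\mathcal V_0$ to $\mathcal V_+\ominus\mathcal V_0$.

The component of $b[s-\tau']$ orthogonal to $\mathcal V_0$ is $b[s-\tau']-(C(\tau')b)[s]$. Therefore $\kappa=0$ if and only if

$$C(\tau+\tau')=C(\tau)C(\tau')\quad\text{for }0\le\tau'\le s,\ 0\le\tau\le t-s. \tag{7}$$

**Theorem II.2.** *Start in $\pi_h$ and change the control by $\epsilon a_k$, $a_k\in\mathcal O_0$, at finitely many times $t_k\in[0,t]$. Over all such sequences for which $\Sigma(s)/\epsilon^2$ has a positive limit,*

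$$\sup\ \lim_{\epsilon\to0}\frac{\Sigma(s)-\Sigma(t)}{\Sigma(s)}=\kappa(s,t)^2 .$$

*If there is no such sequence, then $\kappa=0$.*

The proof is in Appendix A. The optimization is a relative of the recoverable-work problem of linear viscoelasticity [16]. Canonical correlations between past and future come from stochastic realization theory [17].

For the converse we use detailed balance in the form that $A$ is *normal*, in the spirit of Alicki [18]. This includes classical detailed balance, where $A^*=A$, and unitary dynamics, where $A^*=-A$. It also includes Davies generators, which are commuting sums of the two types, on any open set where they are continuous in $h$.

**Theorem II.3.** *If $A$ is normal at every $h$, the following are equivalent.*

*(a) $\Sigma$ is non-decreasing for all protocols and all admissible initial states.*

*(b) $\kappa(s,t)=0$ for all $h,s,t$.*

*(c) $L_h^\dagger\mathcal O\subset\mathcal O$ for all $h$. That is, $r$ obeys a closed Markovian equation, whatever the global state.*

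*Proof.* Theorem II.2 shows that (a) implies (b).

Assume (b). Differentiating Eq. (7) repeatedly at $\tau=\tau'=0$ gives

$$\Pi f(A)(1-\Pi)g(A)\Pi=0$$

for all polynomials $f,g$. In finite dimension, the adjoint of a normal operator is a polynomial in that operator. We may thus choose $f(A)=A$ and $g(A)=A^*$. With $X=(1-\Pi)A^*\Pi$, this reads $X^*X=0$. So $L_h^\dagger$ preserves $\mathcal O_0$. Since $L_h^\dagger1=0$, (c) follows.

Assume (c). Replacing $\rho(s)$ by $\omega[r(s)]$ does not change $r(u)$ for $u\ge s$. Hence $\Sigma(t)-\Sigma(s)$ equals the EP of a run that starts in an admissible state at time $s$. This is non-negative by Eq. (5). ∎

The step from (b) to (c) extends an argument of Burke and Rosenblatt for reversible chains [19].

## III. Coarse-grained master equations

### A. The bound

Let finitely many microstates $x$ be grouped into mesostates $\alpha(x)$. As in Ref. [5], the driving $\lambda_u$ shifts only the mesostate energies:

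$$E_x(\lambda)=\tilde E_x+h_{\alpha(x)}(\lambda).$$

The rates $L_{yx}(\lambda)$ may depend on $\lambda$ in any way that keeps the Gibbs state $\pi_x(\lambda)$ stationary. Along the protocol, the rates are piecewise continuous and the energies piecewise continuously differentiable. The conditional Gibbs state $\pi_{x|\alpha}$ is independent of $\lambda$, and we start from $p_x(0)=p_\alpha(0)\pi_{x|\alpha}$ with $p_\alpha(0)>0$.

Put $g_\alpha=-\ln\sum_{x\in\alpha}e^{-E_x}$, and let $w_u$ be the work along a trajectory. The stochastic EP is [1,3]

$$\sigma_u=w_u-f_u+f_0,\qquad f_u=g_{\alpha_u}(\lambda_u)+\ln p_{\alpha_u}(u). \tag{8}$$

Its mean is the EP of Ref. [5]. Property (P1) holds because the work depends only on the mesostate trajectory. Property (P2) follows from a version of the Hummer–Szabo identity [20].

**Lemma III.1.** *For $x\in\alpha$,* $\ \langle e^{-\sigma_u}1_{x_u=x}\rangle=p_\alpha(u)\,\pi_{x|\alpha}$.

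*Proof.* Let $m_x(u)=\langle e^{-w_u-f_0}1_{x_u=x}\rangle$. Then $m_x(0)=e^{-E_x(\lambda_0)}$, and the Feynman–Kac formula gives

$$\dot m_x=\sum_yL_{xy}m_y-\dot E_xm_x .$$

At a jump of the protocol, $m_x$ is multiplied by $e^{-\Delta E_x}$. Since $L\pi=0$, the solution is $m_x(u)=e^{-E_x(\lambda_u)}$. Multiplying by $e^{g_\alpha}p_\alpha(u)$ proves the claim. ∎

Let $k_{\alpha x}=\sum_{y\in\alpha}L_{yx}$. The network is lumpable if $k_{\alpha x}$ depends on $x$ only through its mesostate [21]. We measure the failure of this condition by

$$\mu(\lambda)=\max_{\alpha'}\ \max_{x,x'\in\alpha'}\ \sum_{\alpha\ne\alpha'}(k_{\alpha x}-k_{\alpha x'})_+ .$$

**Theorem III.1.** *For every protocol, Eqs. (1) and (2) hold. In particular, $\dot\Sigma\ge0$ whenever the mesostate process is Markovian. Moreover,*

$$\dot\Sigma(u)\ge-\mu(\lambda_u)\,\Sigma(u), \tag{9}$$

*with limits from the right at discontinuities.*

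*Proof.* The first two statements follow from Lemma III.1 and Theorem II.1.

For Eq. (9), let $Z$ be the trajectory on $[s,s+\tau]$. Given a past ending in $\alpha'$, the law of $Z$ is a mixture of the laws $N_x$ started from microstates $x\in\alpha'$. So $\delta$ is at most the largest total variation distance between two such laws.

Two or more microscopic jumps have probability $O(\tau^2)$. Otherwise, $Z$ either stays constant or jumps once, to $\alpha$, with time density $k_{\alpha x}+o(1)$. The distance between $N_x$ and $N_{x'}$ is therefore

$$\frac\tau2\Big[\sum_{\alpha\ne\alpha'}|k_{\alpha x}-k_{\alpha x'}|+\Big|\sum_{\alpha\ne\alpha'}(k_{\alpha x}-k_{\alpha x'})\Big|\Big]+o(\tau)\le\mu\tau+o(\tau).$$

Insert this into Eq. (1) and let $\tau\to0$. ∎

With whole trajectories as records, $\delta$ does not depend on $p_\alpha(0)$. Equation (1) with this $\delta$ thus extends by continuity to initial distributions with zeros.

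Lemma III.1 confirms that $Q_Z$ is the future of the reset state $p_\alpha(s)\pi_{x|\alpha}$. This has two consequences.

First, a Markovian mesostate process has $P_Z=Q_Z$, so its rates are $\sum_{x\in\alpha'}k_{\alpha x}\pi_{x|\alpha'}$. These rates annihilate the coarse-grained Gibbs state. The fixed-point hypothesis of Ref. [5] therefore follows from the Markov property, even under driving.

Second, data processing gives

$$D[P_Z\|Q_Z]\le D[p_x(s)\|p_\alpha(s)\pi_{x|\alpha}].$$

The right side is the bound on $\Sigma(s)-\Sigma(t)$ implied by the decomposition (5), known from Refs. [3,7]. Equation (2) tightens it and replaces the hidden state by observable statistics.

### B. The converse

**Theorem III.2.** *Let the controls be the mesostate energies, varying in an open set. Let the rates be continuous in them and obey detailed balance. The following are equivalent.*

*(a) $\dot\Sigma\ge0$ for all protocols and admissible initial states.*

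*(b) The mesostate process is Markovian for all protocols and admissible initial states.*

*(c) The network is lumpable at every value of the control.*

*Proof.* Lumpability implies (b) [21], and (b) implies (a) by Theorem III.1. In the notation of Sec. II B we have $\omega[r]=p_\alpha\pi_{x|\alpha}$, and $F$ is the mean of $f_u$. Condition (c) of Theorem II.3 is lumpability. That theorem therefore shows that (a) implies (c). ∎

## IV. Classical Hamiltonian dynamics

Let $x=(x_S,x_B)$ evolve under $H_{\rm tot}=H(x_S;\lambda_u)+V+H_B$, and let $x_S$ be observed. We assume that the flow exists for all times and that the partition functions are finite. With $Z_B=\int dx_B\,e^{-H_B}$, the Hamiltonian of mean force and the conditional bath state are

$$H^*=H-\ln\Big[Z_B^{-1}\!\int dx_B\,e^{-V-H_B}\Big],\qquad \pi_{B|S}=\frac{e^{H^*-H_{\rm tot}}}{Z_B}.$$

The initial density is $\rho_S(0)\pi_{B|S}$ with $\rho_S(0)>0$. The stochastic EP is Eq. (8), with $H^*$ in place of $g_\alpha$ and $\rho_S$ in place of $p_\alpha$ [1].

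**Theorem IV.1.** *For every protocol with integrable $\sigma_s$ and $\sigma_t$, Eqs. (1) and (2) hold. In particular, $\Sigma$ is non-decreasing whenever the process $x_S(u)$ is Markovian.*

*Proof.* The work is the integral of the explicit time derivative of $H$ along $x_S(u)$, which gives (P1). It also equals the change in $H_{\rm tot}$. Substituting this into Eq. (8) gives, along every trajectory,

$$\rho_S(x_S(0);0)\,\pi_{B|S}(x_0)\,e^{-\sigma_u}=\rho_S(x_S(u);u)\,\pi_{B|S}(x_u).$$

By Liouville's theorem, the law of $x_u$ weighted by $e^{-\sigma_u}$ has density $\rho_S(u)\pi_{B|S}$. Integrating over the bath gives (P2), and Theorem II.1 applies. ∎

For continuous variables the worst-case coefficient $\delta$ can equal one. The first bound in Eq. (2) is then the informative one.

## V. Strongly coupled quantum systems

### A. The choice of free energy

We use the finite models of Sec. II B. The environment $B$ may be a closed bath or a set of auxiliary modes with damping. Up to a constant, the mean-force free energy used in Ref. [5] is

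$$F_{\rm mf}(r,h)=F_{\rm eq}(h)+D[r\|\mathrm{tr}_B\pi_h].$$

Classically it equals the function $F$ of Eq. (3). Quantum mechanically the two differ in general, and only one of them can serve to detect memory.

**Theorem V.1.** *(i) $F\ge F_{\rm mf}$, with equality at equilibrium. For an initial Gibbs state, therefore, $0\le\Sigma(t)\le\Sigma_{\rm mf}(t)$.*

*(ii) Let $\Phi(r,h)$ be any function with $\Phi(\mathrm{tr}_B\pi_h,h)=F_{\rm eq}(h)$ for all $h$. Suppose that, starting from any Gibbs state, $W-\Delta\Phi$ does not decrease at any step of any sequence of instantaneous quenches. Then $\Phi(r,h)=F(r,h)$ for all $r>0$.*

*Proof.* For (i), data processing gives $D[\omega[r]\|\pi_h]\ge D[r\|\mathrm{tr}_B\pi_h]$, and both sides vanish at equilibrium. Now use Eq. (5).

For (ii), start in $\pi_K$ with $K=K[r]$. Quench to $h$ and immediately back. The state does not change, so the two increments of $W-\Delta\Phi$ are

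$$\pm\big[\mathrm{tr}\,r(h-K)+F_{\rm eq}(K)-\Phi(r,h)\big]=\pm\big[F(r,h)-\Phi(r,h)\big].$$

Both are non-negative only if they vanish. ∎

Whenever $F_{\rm mf}\ne F$, the mean-force EP thus decreases in a suitable quench, whatever the generator. This explains why Ref. [5] could not relate its sign to memory. With $F$, every full-rank system state is admissible and the second law from equilibrium is tighter. By Eq. (6), the rate is again the derivative of a relative entropy.

### B. Negative rates and memory

Consider a second run that starts at time $s$ in the Gibbs state of $K[r(s)]$. Its control is quenched to $h_s$ and then follows the original protocol. Call its reduced state $\tilde r(u)$. The two runs share the present state, $\tilde r(s)=r(s)$, and all later driving. They differ only in their history. Put

$$d=\sup_{s\le u\le t}\tfrac12\|r(u)-\tilde r(u)\|_1 .$$

**Theorem V.2.** *For every protocol and admissible initial state,*

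$$\Sigma(s)-\Sigma(t)\le d\,\Big[\int_s^t\mathrm{osc}(dh_u)+\mathrm{osc}\big(K[r(t)]-h_t\big)\Big].$$

*Proof.* The EP $\tilde\Sigma$ of the second run is non-negative by Eq. (5). Subtracting it gives

$$\Sigma(t)-\Sigma(s)-\tilde\Sigma=\int_s^t\mathrm{tr}\,(r-\tilde r)\,dh+F(\tilde r(t),h_t)-F(r(t),h_t).$$

Use $K[r(t)]$ as a trial operator in Eq. (3) for $F(\tilde r(t),h_t)$. The difference of free energies is then at least $\mathrm{tr}\,[\tilde r(t)-r(t)](h_t-K[r(t)])$. The claim follows from $|\mathrm{tr}(r-\tilde r)a|\le d\,\mathrm{osc}(a)$. ∎

A negative rate therefore proves that the present state of the system and the subsequent driving do not determine its future. This is an operational notion of memory, which differs from the divisibility of one fixed family of maps. Theorem II.3 supplies the converse, and Theorem II.2 gives the exact recoverable fraction under weak driving.

For a finite closed bath the converse takes a simple form. Write the interaction as $\sum_jS_j\otimes B_j$, with traceless $S_j$ and linearly independent traceless $B_j$. Condition (c) of Theorem II.3 requires every $S_j$ to commute with all system operators, so $S_j=0$. Thus every nonzero interaction gives a negative EP rate for some weak protocol.

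## VI. Applications

### A. A three-state model that attains the bound

Take mesostates $\{1\}$ and $\{2,3\}$, a large parameter $n$, and energies

$$E_1=n^2+\lambda,\qquad E_2=n^2,\qquad E_3=0.$$

The nonzero transition rates are

$$L_{21}=\frac{n^2}{1+e^{-\lambda}},\quad L_{12}=\frac{n^2}{1+e^{\lambda}},\quad L_{32}=1,\quad L_{23}=e^{-n^2}.$$

They obey detailed balance. Start in conditional equilibrium with $p_1(0)=1-1/n$. Fix $\tau\ge0$ and put $s=1/n$ and $t=\tau+2/n$. Hold $\lambda=n$ until time $s+\tau$, and $\lambda=-n$ afterwards. The work is at most $2n$ in magnitude and the mesostate entropy is at most $\ln2$. Hence

$$\Sigma(u)=n^2[1-p_1(u)]+O(n).$$

Jumps that raise the energy have total probability $O(n^2e^{-n})$. With probability tending to one, the system is therefore in state 2 at time $s$. It remains there until $s+\tau$ with limiting probability $q=e^{-\tau}$, and otherwise falls to state 3. In the last stage state 2 passes to state 1, while state 3 stays put. So $p_1(s)\to0$ and $p_1(t)\to q$, which gives

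$$\Sigma(t)/\Sigma(s)\to1-q .$$

Now take whole trajectories as records. If the present mesostate is $\{1\}$, the past is irrelevant. Otherwise the law of the future is a mixture of the laws started from states 2 and 3. These assign limiting probabilities $1-q$ and $1$ to the constant trajectory, so $\limsup\delta\le q$. Equation (1) gives $\liminf\delta\ge q$.

Thus $\delta\to q$, and Eq. (1) is asymptotically an equality. Since $q\in(0,1]$ is arbitrary, no better bound on $\Sigma(t)/\Sigma(s)$ in terms of $\delta$ exists.

The same model saturates Eq. (9). Take $\tau=0$ and look just after the quench. There $e^{-n}/2\le p_1=o(1)$, and $\dot p_1$, $\mu$ and $\Sigma$ all equal $n^2[1+o(1)]$. Hence

$$\dot\Sigma=-\dot p_1\Big[n^2+\ln\frac{p_1}{1-p_1}+O(n)\Big]=-\mu\Sigma\,[1+o(1)].$$

### B. Two mesostates

Take any irreducible network with detailed balance, divided into two mesostates. Let $\phi\in\mathcal O_0$ be normalized. Its correlation function is $c(\tau)=\sum_j\nu_je^{-\gamma_j\tau}$, with $\gamma_j>0$ and weights $\nu_j$ that sum to one. Define

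$$\varrho=\frac{c(2\tau)-c(\tau)^2}{1-c(\tau)^2}.$$

The numerator is the variance of $e^{-\gamma_j\tau}$ under these weights. It is positive unless $\phi$ is an eigenfunction, that is, unless the network is lumpable.

Start in equilibrium. Apply the step $\epsilon\phi$ at time $0$, and the step $-\epsilon\,c(\tau)(1-\varrho)\phi$ at time $\tau$. This is a small modification of the Kovacs protocol [22]. Equation (A3) gives

$$\Sigma(\tau)=\tfrac12\epsilon^2[1-c(\tau)^2]+o(\epsilon^2),\qquad \Sigma(2\tau)=(1-\varrho^2)\,\Sigma(\tau)+o(\epsilon^2).$$

Two steps therefore expose the memory of every non-lumpable network of this kind.

Without driving, the time-local generator has transition rates $-\pi_\alpha\,\dot c/c>0$. The process is then 1-Markovian, and $\dot\Sigma\ge0$ by Ref. [5]. The undriven test thus never detects memory with two mesostates, whereas the driven test always does.

These rates also stay positive on $[0,2\tau]$ under our protocol for small $\epsilon$. This is because the propagator, its inverse and its one-sided derivatives converge uniformly as $\epsilon\to0$. So a driven 1-Markovian process can have $\dot\Sigma<0$, and the Markov property in Theorem III.1 cannot be weakened to 1-Markovianity.

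## VII. Summary and outlook

### A. Summary

For one heat bath, driving that acts on the observed variables, and hidden variables prepared in conditional equilibrium, we have shown the following.

**Theorem.** *In a classical system, no protocol can undo more than a fraction $\delta$ of the entropy already produced, and this limit is optimal. A negative EP rate therefore implies a violation of the Markov property. In finite classical and quantum models with detailed balance, negative rates occur for some protocol if and only if the reduced dynamics is not closed. Weak protocols can undo a fraction arbitrarily close to $\kappa^2$, and no more.*

### B. Outlook

Two questions remain open. First, we proved the converse only for finite state spaces. Second, for quantum systems we have a multiplicative bound only to leading order in the driving, and the additive bound of Theorem V.2 beyond it. The classical proof reweights observed trajectories, and we do not know a quantum substitute for that step.

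Theorem II.1 itself uses only (P1) and (P2). It applies to any other trajectory functional with these properties, which may help in treating several baths.

## Appendix A: Entropy production under weak driving

We prove Theorem II.2. Absorb the initial control into $H_0$, so that $h=0$ at the start. The step times $t_k$ are distinct.

At the $k$th step, $\rho$ is unchanged while $\pi_h$ changes by $-\epsilon Ja_k+O(\epsilon^2)$. Between steps, $\rho-\pi_h$ evolves with $L_h$, which tends to $L_0$ as $\epsilon\to0$. Therefore

$$\rho(u)=\pi_{h_u}+\epsilon Jv(u)+o(\epsilon),\qquad v(u)=\sum_{t_k\le u}e^{(u-t_k)A}a_k . \tag{A1}$$

The work in that step is $\epsilon\,\mathrm{tr}\,\rho\,a_k$. The equilibrium free energy changes by $\epsilon\,\mathrm{tr}\,\pi_ha_k-\tfrac12\epsilon^2(a_k,a_k)+o(\epsilon^2)$, where $h$ is the control before the step. Put $\xi_u=\sum_{t_k\le u}a_k[t_k]$. Summing over the steps gives

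$$W-\Delta F_{\rm eq}=\epsilon^2\sum_{t_k\le u}\Big[(a_k,v(t_k^-))+\tfrac12(a_k,a_k)\Big]+o(\epsilon^2)=\tfrac12\epsilon^2(\xi_u,\xi_u)+o(\epsilon^2). \tag{A2}$$

The left side equals $\Sigma+D[\omega[r]\|\pi_h]\ge0$. This proves that the form introduced in Sec. II B is positive semidefinite.

By Eq. (A1) and the smoothness in Lemma II.2, $K[r(u)]=h_u-\epsilon\Pi v(u)+o(\epsilon)$ up to a constant. Hence

$$F-F_{\rm eq}=D[\omega[r]\|\pi_h]=\tfrac12\epsilon^2\|\Pi v(u)\|^2+o(\epsilon^2).$$

For $b\in\mathcal O_0$ we have $(b[u],\xi_u)=(b,v(u))$. So $\|\Pi v(u)\|$ is the norm of the projection of $\xi_u$ onto $\mathcal O_0[u]$. Subtracting from Eq. (A2) yields

$$\Sigma(u)=\tfrac12\epsilon^2\,\mathrm{dist}\big(\xi_u,\mathcal O_0[u]\big)^2+o(\epsilon^2). \tag{A3}$$

Fix the steps before $s$, and let $y$ be the component of $\xi_s$ orthogonal to $\mathcal V_0$. Then $\Sigma(s)=\tfrac12\epsilon^2\|y\|^2+o(\epsilon^2)$, and a step at time $s$ does not change $y$.

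The steps in $[s,t]$ add to $\xi$ an arbitrary element of a dense subspace of $\mathcal V_+$. Also $\mathcal O_0[t]\subset\mathcal V_+$. The infimum of $\lim_{\epsilon\to0}2\Sigma(t)/\epsilon^2$ over these steps is therefore

$$\mathrm{dist}(y,\mathcal V_+)^2=\|y\|^2-\|y_+\|^2,$$

where $y_+$ is the projection of $y$ onto $\mathcal V_+\ominus\mathcal V_0$.

As the earlier steps vary, $y$ ranges over a dense subspace of $\mathcal V_-\ominus\mathcal V_0$. The supremum of $\|y_+\|^2/\|y\|^2$ is $\kappa^2$ by Definition II.2. If $y$ always vanishes, this space is trivial and $\kappa=0$. ∎
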